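\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OB}{\operatorname{OB}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sa}{\mathsf a}
\newcommand{\sB}{\mathsf b}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}

\title{Defining Equations of All Hidden Markov Models\\ with Two Hidden States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ideal of polynomial invariants of the hidden Markov model with two hidden states, $k\ge2$ visible states and $n\ge3$ nodes. There are two main results. (1) For \emph{every} $k$ and \emph{every} $n\ge4$, the largest degree of a minimal generator is exactly $3$. For $n=3$ it is $3$ when $k=2$, and $4$ when $k\ge3$. (2) For $k=2$ we find minimal defining equations for every $n$, with closed formulae for their number in each degree. At $n=4$ this recovers, without a computer, the 21 quadrics and 29 cubics found by Critch. At $n=5$ it gives 2 linear forms, 181 quadrics and 74 cubics.
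\end{abstract}

\section{Introduction}

The \emph{invariants} of a statistical model are the polynomials vanishing on all of its distributions, and the \emph{implicitization problem} asks for generators of the ideal they form. For hidden Markov models (HMMs) the problem is hard because the number of coordinates grows exponentially with the length, while the number of parameters stays fixed. This paper treats all HMMs whose hidden nodes are binary.

Pachter and Sturmfels \cite{PS} found that the fully binary $3$-node model becomes a quartic hypersurface when the row sum conditions on its parameters are dropped. Bray and Morton \cite{BM} searched for low degree invariants of longer relaxed models, and Critch and Morton \cite{CM} met the same quartic in the study of matrix product states. For the fully binary HMM proper, Sch\"onhuth \cite{Sch} described the variety by rank conditions, and found that four cubics generate the $3$-node ideal. Critch \cite{Cr} then gave a birational parametrization, and used it in a Macaulay2 computation showing that the $4$-node ideal is minimally generated by 21 quadrics and 29 cubics. He left the $5$-node case open, and obtained some invariants, but no generating sets, for more visible states. The linear invariants of the fully binary models come from polynomial identities of $2\times2$ matrices. Their number goes back to Formanek, Halpin and Li \cite{FHL}; see Seynnaeve \cite{Sey} for the connection with matrix product states.

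In Section~\ref{sec-bin} we extend Critch's theorem to every length (Theorem~\ref{thm-bin}). The first numbers of minimal generators are these:
\[
\begin{array}{l|rrrrrr}
n&3&4&5&6&7&8\\\hline
\text{linear forms}&0&0&2&11&40&117\\
\text{quadrics}&0&21&181&831&2792&7793\\
\text{cubics}&4&29&74&138&239&385
\end{array}
\]
We filter the coordinate ring by powers of the commutator of the two matrices in the Baum formula. Apart from toric quadrics, all the nonlinear equations then come from seven short families of relations. The use of moments and trace algebras follows \cite{Cr}, and the lifting of relations is modelled on the theory of Sagbi bases \cite{CHV}.

In Section~\ref{sec-all} we determine the generating degree for any number of visible states (Theorem~\ref{thm-all}). Such a model is swept out by binary models indexed by a divisor in a flag variety. This reduces the theorem to a lemma about vector bundles on $\PP^1$, which is proved in Section~\ref{sec-pencil}. Section~\ref{sec-app} lists some consequences and remaining questions.

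\section{Definitions}

\subsection{Hidden Markov varieties and ideals}

Fix $n\ge3$. Let $U=\CC^k$ have the visible states as a basis, and let $\one\in U$ be their sum. A process is given by an initial distribution $\pi$, a $2\times2$ transition matrix $T$ and a $2\times k$ emission matrix $E$. With $A(u)=\operatorname{diag}(Eu)\,T$, its observed distribution is the tensor
\begin{equation}\label{eq-baum}
u_1\otimes\dots\otimes u_n\longmapsto\alpha A(u_1)\cdots A(u_n)\beta,
\end{equation}
where $\alpha=\pi$ and $\beta=(1,1)^{\mathsf T}$. Let $X_{k,n}$ be the Zariski closure of the cone over these tensors, and $I_{k,n}\subset\Sym(U^{\otimes n})$ its ideal. Complex parameters with row sums $1$ give the same closure.

When $k=2$, put $\sa=\one$, let $\sB$ be one of the visible states, and write $A=A(\sa)$, $B=A(\sB)$. Words in $\sa,\sB$ are the moment coordinates of \cite{Cr}. Let $\OB_n$ be the closure of the set of tensors \eqref{eq-baum} with $\alpha,A,B,\beta$ arbitrary. This is the variety of open boundary matrix product states of \cite{CM}. The following description is essentially in \cite{Sch}.

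\begin{lem}\label{lem-eig}
$X_{2,n}$ is the closure of the set of tensors \eqref{eq-baum} in which $\beta$ is an eigenvector of $A$.
\end{lem}
\begin{proof}
Such parameters form an irreducible variety. A general one can be conjugated so that $BA^{-1}$ is diagonal and $\beta=(1,1)^{\mathsf T}$. Rescaling $\alpha$ and $(A,B)$ then makes the row sums equal to $1$.
\end{proof}

\subsection{Blocks}

Consider a polynomial ring whose variables are \emph{light} (of weight $1$), \emph{heavy} (of weight $2$), or \emph{tags}. Each tag has a \emph{capacity} $m\ge0$. A monomial is \emph{balanced} if the total weight of its light and heavy variables equals the total capacity of its tags. A \emph{block} is a balanced monomial with exactly one tag. Counting with multiplicity, put
\[
\nu=\#\{\text{light variables}\}-\#\{\text{tags of odd capacity}\}.
\]

\begin{lem}\label{lem-block}
A balanced monomial has even $\nu$, and is a product of blocks if and only if $\nu\ge0$. Any two of its factorizations into blocks are connected by moves which alter two blocks at a time.
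\end{lem}
\begin{proof}
We have $\nu/2=\sum\lfloor m/2\rfloor-\#\{\text{heavy variables}\}$, the sum being over the tags. So $\nu\ge0$ says exactly that the heavy variables can be distributed among the tags, after which the light ones fill the remaining room. To pass between two factorizations, first exchange heavy variables for pairs of light ones until corresponding blocks have equally many heavy variables. Then transpose variables of equal weight.
\end{proof}

\section{Minimal equations of $X_{2,n}$}\label{sec-bin}

Define $s_m$ by $\sum s_mx^m=(1-x)^{-3}(1-x^2)^{-2}$, with $s_m=0$ for $m<0$, and put $a_m=s_{m-2}+s_{m-3}$.

\begin{thm}\label{thm-bin}
For $n\ge3$, the ideal $I_{2,n}$ is minimally generated by $2^n-n-1-a_n$ linear forms,
\[
\binom{a_n+1}2-s_{2n-4}-s_{2n-5}-s_{2n-6}+2\Big\lfloor\frac{n-1}2\Big\rfloor
+(2n-1)a_{n-2}+a_{n-3}-(n-2)a_{n-4}-a_{n-5}
\]
quadrics, and
\[
\tfrac16(n-1)(7n^2-14n-6)+\eta_n
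\]
cubics, where $\eta_4=4$, $\eta_5=8$, $\eta_6=3$, and $\eta_n=0$ otherwise.
\end{thm}

\subsection{Companion coordinates}

In the basis $\beta,B\beta$, general parameters as in Lemma~\ref{lem-eig} take the form
\[
\alpha=(h_0,h_1),\qquad
A=\begin{pmatrix}\la&\gamma\\0&\la+\ep\end{pmatrix},\qquad
B=\begin{pmatrix}0&-\delta\\1&t\end{pmatrix},\qquad
\beta=\begin{pmatrix}1\\0\end{pmatrix}.
\]
Let $S=\CC[\la,\ep,t,\gamma,\delta]$, with $\la,\ep,t$ light and $\gamma,\delta$ heavy. Its part $S_m$ of weight $m$ has dimension $s_m$. The coordinate ring of $X_{2,n}$ is the subring of $S[h_0,h_1]$ generated by the span $V$ of the moments. Put
\[
h_i=\alpha B^i\beta,\qquad c_i=\alpha B^i[A,B]\beta=\gamma h_i+\ep h_{i+1},\qquad
\Delta=\gamma^2+\ep t\gamma+\ep^2\delta.
\]
Both sequences satisfy the recurrence $x_{i+2}=tx_{i+1}-\delta x_i$. The elements $c_0,c_1$ form a regular sequence and are algebraically independent over $S$. Let
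\[
N_m=S_{m-2}c_0\oplus S_{m-3}c_1,\qquad N=N_n.
\]
The \emph{trace algebra} $\cT\subset S$ is generated by the traces and determinants of the matrices $A(u)$. It contains $\tau=2\la+\ep$, $t$, $d=\la t-\gamma$ and $\delta$. Thus $S=\CC[\la,\tau,t,d,\delta]=\cT\oplus\la\cT$.

\begin{prop}[cf.\ \cite{FHL}]\label{prop-span}
The map $\Phi\mapsto\alpha\Phi\beta$ is injective on the algebra of two generic $2\times2$ matrices. It carries the degree $m$ part of the commutator ideal onto $N_m$, and
\[
V=N\oplus\langle\la^{n-i}h_i:0\le i\le n\rangle .
\]
\end{prop}
\begin{proof}
If $\Phi(A,B)$ kills every eigenvector of $A$, it vanishes for diagonalizable $A$, hence identically. For $M=A(u)$ we have $[A,B]M=\operatorname{adj}(M)[A,B]$. So the image of the commutator ideal lies in $\alpha[A,B]S^2=Sc_0+Sc_1$. The same identity gives
\[
M[A,B]+[A,B]M=\tr(M)[A,B],\qquad M[A,B]M=\det(M)[A,B].
\]
Hence the image is stable under $\cT$. It is also stable under $\la$, which acts as right multiplication by $A$, so it equals $Sc_0+Sc_1$. Modulo commutators, every word is some $B^iA^{n-i}$. The sum is direct because the substitution
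\begin{equation}\label{eq-sub}
\gamma=-\ep x,\qquad\delta=x(t-x),\qquad h_i=x^i
\end{equation}
kills every $c_i$ and keeps the $\la^{n-i}h_i$ independent.
\end{proof}

This counts the linear forms. From now on $I\subset\Sym V$ denotes $I_{2,n}$ modulo its linear forms.

\subsection{Relations modulo the commutator}

Let $Z=\CC[z_0,\dots,z_n]$, and let $K=\bigoplus K_j$, graded by degree in $z$, be the kernel of
\[
S\otimes Z\to S[h_0,h_1]/(c_0,c_1),\qquad z_i\mapsto\la^{n-i}h_i.
\]
Write $[ij]=z_iz_{j+1}-z_{i+1}z_j$. Let $J_2\subset Z$ be generated by all these minors, $J_2'$ by those not involving $z_n$, and $J_3$ by the maximal minors of the $3\times(n-1)$ Hankel matrix $(z_{p+i})$.

Order the monomials $w\in S$ of a given weight by their number of heavy variables, breaking ties by the exponents of $\delta$, $t$, $\ep$ in turn. An element of $S_m\otimes Z$ then has a leading monomial $w$, with a coefficient in $Z$. We write $\gr K$ for the span of the leading terms of $K$. Here are seven families of relations, with their images in $S[h_0,h_1]$:
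\[
\begin{array}{l|l|l|l}
\text{relation}&\text{range}&w&\text{image}\\\hline
g_i=\delta z_i-\la tz_{i+1}+\la^2z_{i+2}&i\le n-2&\delta&0\\
f_i=\gamma z_i+\la\ep z_{i+1}&i\le n-1&\gamma&\la^{n-i}c_i\\
f'_i=(\ep\delta+t\gamma)z_i-\la\gamma z_{i+1}&i\le n-1&\ep\delta&\la^{n-i}(tc_i-c_{i+1})\\
\Delta z_i&i\le n&\gamma^2&\la^{n-i}((\gamma+\ep t)c_i-\ep c_{i+1})\\
\ep[ij]&i<j\le n-1&\ep&\la^{n-1-j}z_ic_j-\la^{n-1-i}z_jc_i\\
e_{ij}=t[ij]-\la(z_iz_{j+2}-z_{i+2}z_j)&i<j\le n-2&t&0\\
\text{generators of }J_3&&1&0
\end{array}
\]
The first five lines follow from the recurrence. The last two hold because $(\delta,-\la t,\la^2)$ annihilates the images of the Hankel columns, as well as the column $(0,\la,t)^{\mathsf T}$.

\begin{prop}\label{prop-gb}
We have $\gr K=\bigoplus_w w\otimes\fb(w)$, where the first applicable column gives $\fb(w)$:
\[
\begin{array}{c|c|c|c|c|c}
\gamma^2\mid w&\gamma\mid w\text{ or }\ep\delta\mid w&\delta\mid w&\ep\mid w&t\mid w&\text{otherwise}\\\hline
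(z_0,\dots,z_n)&(z_0,\dots,z_{n-1})&(z_0,\dots,z_{n-2})&J_2&J_2'&J_3
\end{array}
\]
\end{prop}
\begin{proof}
The relations give one inclusion. For the other, we show that monomials spanning the spaces $w\otimes Z/\fb(w)$ are independent modulo $K$. The ideal $K$ is homogeneous for weight, for $z$-degree $j$, and for total degree in $(\ep,\gamma)$. We fix all three and set $\la=1$. The case $j=0$ is clear, so let $j\ge1$.

Suppose the degree in $(\ep,\gamma)$ is positive, and apply \eqref{eq-sub}. The monomials in question are $t^b\ep^c$ times a monomial basis of $(Z/J_2)_j$, the $t^b\ep^c\delta^ez_n^j$ with $e\ge1$, and the $t^b\ep^{c-1}\gamma\delta^ez_n^j$ with $e\ge0$. Up to sign, their images have highest terms in $x$ equal to
\[
t^b\ep^cx^i\ \ (0\le i\le nj),\qquad t^b\ep^cx^{nj+2e},\qquad t^b\ep^cx^{nj+2e+1}.
\]
These are all distinct.

Now suppose that degree is zero, and set $\ep=\gamma=0$. Let $\mathcal M_n$ be the set of monomials in $t,\delta,z_0,\dots,z_n$ divisible by none of
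\[
\delta z_i\ (i\le n-2),\qquad tz_iz_j\ (i+2\le j\le n-1),\qquad z_iz_jz_l\ (i+2\le j\le l-2).
\]
Since Hankel minors have diagonal leading terms, $\mathcal M_n$ spans the spaces in question, and so its image spans $\CC[t,\delta,h_0,h_1]$. Grade by $z$-degree, and also by giving $t,\delta,z_i$ the degrees $1,2,i$. As $\mathcal M_1$ maps to a basis, it suffices to give a degree preserving bijection $\mathcal M_n\to\mathcal M_{n+1}$ for each $n\ge1$.

On monomials in $t,\delta,z_{n-1},z_n$ alone, replace $\delta z_{n-1}$ by $z_{n+1}$ as often as possible. Every other member of $\mathcal M_n$ is $z_i^az_{i+1}^b$, with $a\ge1$ and $i\le n-2$, times a monomial in two consecutive entries of the list $z_{i+2},\dots,z_n,t$. There, replace $tz_n$ by $z_{n+1}$ as often as possible. These two classes map bijectively onto the members of $\mathcal M_{n+1}$ without, respectively with, a factor $z_i$ having $i\le n-2$.
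\end{proof}

Let $L\subset K_2$ consist of the elements with no heavy variable. By the proposition, a basis of $L$ is given by the monomials in $\la,\ep,t$ times the $\ep[ij]$, together with the monomials in $\la,t$ times the $e_{ij}$. Moreover,
\begin{gather}
K_2=L+Z_1K_1,\qquad K_1\subset(\la,\gamma,\delta),\qquad L\cap(\la,\gamma,\delta)=\la L,\label{eq-L}\\
z_if_j-z_jf_i=\la\ep[ij],\qquad z_jg_i-z_ig_j=\la e_{ij}.\label{eq-pairs}
\end{gather}

\subsection{Degenerating the ideal}

Take tags $C_0,C_1$ of capacities $n-2,n-3$, and let $P\subset S[C_0,C_1]$ be generated by the blocks. We identify $P_1$ with $N$. By Lemma~\ref{lem-block}, the kernel $J_N$ of $\Sym N\to P$ is generated by quadrics. Put
\[
K^\flat=K[C_0,C_1]\cap(P\otimes Z),
\]
and let $\bar I$ be its preimage in $\Sym N\otimes Z=\Sym V$. \emph{Bidegree} $(j,r)$ means degree $j$ in $z$ and degree $r$ in $N$.

\begin{prop}\label{prop-deg}
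The ideal $\bar I$ is generated in bidegrees $(0,2)$, $(1,1)$, $(3,0)$, $(2,1)$, $(1,2)$. It is the ideal of forms of lowest $N$-degree of the elements of $I$. In particular, $I$ is generated by quadrics and cubics.
\end{prop}
\begin{proof}
The leading monomial of an element of $K^\flat$, taken with its tags, is a product of blocks. By Proposition~\ref{prop-gb} we can cancel the leading term using relations from the table. The leading monomial of such a relation has zero, one or two variables, so it divides a product of at most that many of the blocks. The corresponding multiple of the relation lies in $K^\flat$, because lower monomials have no more heavy variables. This proves the first claim.

Lowest forms of elements of $I$ lie in $\bar I$ because $c_0,c_1$ is a regular sequence. Conversely, we lift each generator just found by subtracting the same multiple of the last column of the table, with each $c_i$ written in terms of $C_0,C_1$. We must check that the result lies in $P\otimes Z$. In the fifth line, when $j=n-1$, first rewrite
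\[
z_ic_{n-1}=tz_ic_{n-2}-(\la tz_{i+1}-\la^2z_{i+2})c_{n-3}.
\]
Now every term in the last column has one tag, and at least as many light variables as $w$. The new balanced monomials therefore have $\nu\ge-1$. As $\nu$ is even, they lie in $P$.
\end{proof}

\subsection{Counting minimal generators}

\begin{proof}[Proof of Theorem~\ref{thm-bin}]
We count for $\bar I$ first.

\emph{Quadrics.} If $m$ is the odd capacity, exactly $m+1=2\lfloor(n-1)/2\rfloor$ balanced monomials with two tags have $\nu<0$. So $\dim P_2=s_{2n-4}+s_{2n-5}+s_{2n-6}-2\lfloor(n-1)/2\rfloor$. By Proposition~\ref{prop-gb}, the weight $m$ part of $K_1$ has dimension
\[
(n-1)(2s_{m-2}-s_{m-4})+(s_{m-2}+s_{m-3}-s_{m-5})+s_{m-4}
\]
for any $m$. Adding the values at $m=n-2,n-3$ to $\dim\Sym^2N-\dim P_2$ gives the stated formula.

\emph{Bidegrees $(3,0)$ and $(2,1)$.} The first contributes the $\binom{n-1}3$ generators of $J_3$. By \eqref{eq-L} and \eqref{eq-pairs}, $K_2/Z_1K_1=L/\la L$, which has dimension $m\binom n2+\binom{n-1}2$ in each weight $m\ge1$. For $n\ge4$, the total is
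\[
\binom{n-1}3+(2n-5)\binom n2+2\binom{n-1}2=\tfrac16(n-1)(7n^2-14n-6).
\]
For $n=3$ only $m=1$ contributes. This gives $4$, whereas the left side counts one more for $m=0$; see the remark below.

\emph{Bidegree $(1,2)$.} Let $p\ge q$ be the capacities of the two tags. Modulo multiples of quadrics, we need only those multiples of $f'_{n-1}$ and $\Delta z_n$ in which the factor $\ep\delta$, respectively $\gamma^2$, cannot be placed in a single block. For $\gamma^2$ this forces $p\le3$. For $\ep\delta$ it forces $p\le2$: otherwise either some capacity is odd and at least $3$, or both are even and at least two light variables are present. The identities
\[
\la f'_{n-1}=\delta f_{n-2}-\gamma g_{n-2},\qquad
\la\Delta z_n=(\ep\delta+t\gamma)f_{n-1}-\gamma f'_{n-1}
\]
dispose of the multipliers divisible by $\la$. What remains is
\[
\begin{array}{c|c|c|c}
(p,q)=(2,1)&(2,2)&(3,2)&(3,3)\\\hline
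f'_{n-1}&\ep f'_{n-1},\ tf'_{n-1},\ \Delta z_n&\{\ep,t\}\Delta z_n&\{\ep^2,\ep t,t^2\}\Delta z_n
\end{array}
\]
and these number $\eta_n$. To see that they are independent modulo multiples of quadrics, grade by degree in $\la$, giving $z_i$ degree $n-i$. The listed multiples of $\Delta z_n$ have $\la$-degree $0$, and $K_1$ has nothing of $\la$-degree $0$ in weights $\le3$. The others have $\la$-degree $1$. In weights $\le2$, the part of $K_1$ of that degree is spanned by $f_{n-1}$, which is independent of $f'_{n-1}$ over $S$.

\emph{Passing to $I$.} It remains to show that the lowest form of any element of $VI_2$ lies in $V\bar I_2$. This is clear except in bidegree $(1,2)$. There we need only consider $\la$-degree $0$, and $\la$-degree $1$ when $n\le5$. Modulo $NI_2$, such an element is $z_nq+z_{n-1}q'$ with $q,q'\in I_2$, and its $(2,1)$ component vanishes. In $\la$-degree $0$ we have $q'=0$. In $\la$-degree $1$, the $(1,1)$ component of $q'$ has $\la$-degree $0$ and weight $\le3$, so it vanishes. In both cases $q,q'\in J_N$, and the claim follows.
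\end{proof}

\noindent\textbf{Remark (the case $n=3$).} The polynomial $\frac16(n-1)(7n^2-14n-6)$ takes the value $5$ at $n=3$, because it includes the term $\binom{n-1}2=1$ for $m=0$. As the proof shows, the number of cubics is then $4$, in agreement with \cite{Sch}. The clause ``$\eta_n=0$ otherwise'' in Theorem~\ref{thm-bin} thus refers to $n\ge7$, and one must take $\eta_3=-1$.

\section{Any number of visible states}\label{sec-all}

\begin{thm}\label{thm-all}
Let $k\ge2$ and $n\ge3$. The largest degree of a minimal generator of $I_{k,n}$ is $3$, unless $n=3$ and $k\ge3$, in which case it is $4$.
\end{thm}

By Lemma~\ref{lem-eig}, $X_{2,n}$ depends only on the line $\CC\sa\subset\CC^2$. So each two-dimensional space $Q$ with a line $s\subset Q$ has a binary variety $X(Q,s)$. As $s$ moves in $\CC^2$, the graded pieces of the ideals of these varieties form homogeneous vector bundles on $\PP^1$. We denote their sum by $\mathcal I$, and the sheaf of coordinate rings by $\mathcal R$. Any $\beta\ne0$ is an eigenvector of $A(u)$ for some $u\ne0$. Hence the $X(\CC^2,s)$ sweep out $\OB_n$, and $H^0(\PP^1,\mathcal I)$ is the ideal of $\OB_n$. For $n=3$ this ideal is generated by one quartic \cite{PS,CM}.

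\begin{lem}[Pencil Lemma]\label{lem-pencil}
We have $H^1(\PP^1,\mathcal I)=0$ for $n\ge3$. For $n\ge4$, the ideal $H^0(\PP^1,\mathcal I)$ is generated in degrees $\le3$.
\end{lem}

We postpone the proof to Section~\ref{sec-pencil}. The deduction of the theorem uses Bott's theorem and the geometric technique of Kempf and Weyman \cite[Chapters 4 and 5]{We}, in the spirit of the inheritance principle of \cite{LM}.

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Let $\mathrm{Gr}$ be the Grassmannian of two-dimensional quotients $q:U\to Q$, with tautological sequence $0\to\mathcal K\to U\to\cQ\to0$. Let $\mathrm{Fl}$ be the $\PP^1$-bundle of pairs $(Q,s)$ over it. The sheaf $\mathcal R$ is defined on $\mathrm{Fl}$ too. The vector $\one$ gives a section of $\mathcal L=\cQ/s$, whose zero scheme $Y$ is a smooth irreducible divisor.

At a general point of $Y$, the vector $q(\one)$ spans $s$, and composing a binary emission matrix with $q$ gives a $2\times k$ emission matrix. Every emission matrix of rank two arises in this way. Thus $I_{k,n}$ is the kernel of
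\[
\Sym(U^{\otimes n})\xrightarrow{\ \rho_1\ }H^0(\mathrm{Gr},\Sym(\cQ^{\otimes n}))
\xrightarrow{\ \rho_2\ }H^0(\mathrm{Fl},\mathcal R)\xrightarrow{\ \rho_3\ }H^0(Y,\mathcal R).
\]
For a $GL_2$-module $M$, let $\Psi(M)$ be the space of sections of the associated bundle on $\mathrm{Gr}$. The functor $\Psi$ is exact. By Borel--Weil, $\Phi(U)\to\Psi(\Phi(\CC^2))$ is onto for every polynomial functor $\Phi$. Hence $\rho_1$ is onto. For the same reason, $\Psi$ does not increase the generating degree of an equivariant $\Sym((\CC^2)^{\otimes n})$-module which is a polynomial representation. By the Pencil Lemma, $\rho_2$ is onto. So it is enough to bound the generating degrees of the three kernels.

\emph{The first kernel.} The sheaf $\Sym(\cQ^{\otimes n})$ has no higher cohomology. By \cite[Theorem 5.1.2]{We}, the minimal generators of $\ker\rho_1$ in degree $j+1$ are therefore $H^j(\mathrm{Gr},\bigwedge^{j+1}\xi)$, where $\xi=\ker(U^{\otimes n}\to\cQ^{\otimes n})$. Filter $\xi$ by the bundles $\cQ^{\otimes i}\otimes\mathcal K\otimes U^{\otimes(n-1-i)}$. Then $\bigwedge^{j+1}\xi$ is filtered by bundles $\mathbb S_\kappa\cQ\otimes\mathbb S_\mu\mathcal K$, for partitions $\kappa,\mu$ with $|\mu|=j+1$. Let $l$ count the indices $i$ with $\mu_i-i>\kappa_2$. Then $|\mu|\ge l(l+1)$, while by Bott's theorem $H^j\ne0$ requires $j\le2l$. So $l(l+1)\le2l+1$, whence $l\le1$ and $j+1\le3$.

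\emph{The second kernel} is $\Psi(H^0(\PP^1,\mathcal I))$. It is generated in degrees $\le3$ for $n\ge4$, and in degree $4$ for $n=3$.

\emph{The third kernel} is isomorphic to $\Psi(M)$, where
\[
M=H^0(\PP^1,\mathcal R\otimes\mathcal L^{-1})\cong H^1(\PP^1,\mathcal I\otimes\mathcal L^{-1}).
\]
Since $H^1$ is right exact on $\PP^1$, Proposition~\ref{prop-deg} shows that $M$ is generated in degrees $\le3$. The two sections of $\mathcal L$, of torus weights $(1,0)$ and $(0,1)$, each embed $M$ in the polynomial representation $H^0(\PP^1,\mathcal R)$. So $M$ is polynomial, and the upper bounds follow.

For sharpness, choose $q$ with $q(\one)\ne0$, and a splitting of $q$ sending $q(\one)$ to $\one$. These induce maps $I_{k,n}\to I_{2,n}$ and $I_{2,n}\to I_{k,n}$ whose composite on $I_{2,n}$ is the identity. So $I_{k,n}$ maps onto $I_{2,n}$, which needs cubic generators. If $k\ge3$ we may instead choose $q(\one)=0$. Then $(Q,s)\in Y$ for all $s$, and in the same way $I_{k,n}$ maps onto the ideal of $\OB_n$. For $n=3$ this needs a quartic.
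\end{proof}

\section{Proving the Pencil Lemma}\label{sec-pencil}

\subsection{Good modules}

Let $G=SL_2$, and let $\fB\subset G$ stabilize $\CC\sa$. Homogeneous bundles on $\PP^1$ correspond to $\fB$-modules. Such a module has a grading by \emph{charge}, in which $\sa,\sB$ have charges $-1,1$, and an operator $\partial$ induced by $\sB\mapsto\sa$. A line of charge $e$ corresponds to $\mathcal O(e)$, and $M(e)$ denotes the twist of $M$ by it. The $G$-modules give trivial bundles.

Write $\Gamma$ for $H^0$, and call a module \emph{good} if its $H^1$ vanishes. A $G$-module twisted by $e\ge-1$ is good. Goodness passes to quotients, sums, extensions and tensor products with $G$-modules. A surjection with good kernel stays surjective after applying $\Gamma$.

By Proposition~\ref{prop-span}, $V$ and the $N_m$ are $G$-modules, and multiplication by $\cT$ is $G$-equivariant. Also $V/N$ is the space $H_n$ of binary forms of degree $n$, with $z_i=\sa^{n-i}\sB^i$. The group $\fB$ acts on $S[C_0,C_1]$, and replacing $B$ by $B+xA$ gives
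\[
\begin{array}{c|ccccccc}
&\la&\ep&t&\gamma&\delta&C_0&C_1\\\hline
\text{charge}&-1&-1&1&0&2&0&1\\
\partial&0&0&2\la+\ep&-\la\ep&\la t-\gamma&0&(\la+\ep)C_0
\end{array}
\]
Note that $\partial$ lowers the monomials of $S$ in our order.

The filtration by $N$-degree is equivariant. So if $\bar I$ is good, then $I$ is good, and $\Gamma\bar I$ is the associated graded ideal of $\Gamma I$. In view of the sequence
\[
0\to J_N\otimes Z\to\bar I\to K^\flat\to0,
\]
it suffices to prove that \emph{$J_N$ and $K^\flat$ are good, and that for $n\ge4$ their modules of sections are generated in degrees $\le3$.}

Put $P^{(m)}=\{x\in S[C_0,C_1]:S_mx\subset P\}$, graded by degree in the tags.

\begin{lem}\label{lem-twist}
The multiplication map $\bigoplus N_{n-m_1}\otimes\dots\otimes N_{n-m_r}\to P^{(m)}_r$ is onto and has good kernel. Here the sum is over $m_i\ge0$ with total $m$, at most one being odd. Consequently $J_N$ is good, and $\Gamma P^{(m)}$ is generated over $\Sym N$ in degrees $\le\lceil m/2\rceil$.
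\end{lem}
\begin{proof}
Pad the factors to blocks using $\lfloor m/2\rfloor$ copies of a new heavy variable and, if $m$ is odd, one new light variable. Lemma~\ref{lem-block} gives surjectivity. Apply it also with the variables $\la,\tau,t,d,\delta$. It shows that the kernel is spanned by transpositions of factors, and by relations which read
\[
\sigma F\otimes\sigma'F'-\sigma'F\otimes\sigma F'
\]
in two of the factors, with $\sigma,\sigma'$ coprime monomials and $F,F'\in\bigoplus N_l$. We may assume $\la\nmid\sigma'$, so that $\sigma'\in\cT$, and write $\sigma=\sigma_0+\la\sigma_1$ with $\sigma_i\in\cT$. Letting $\sigma_0,\sigma_1,\sigma',F,F'$ vary shows that the kernel is a quotient of $M\oplus M'(-1)$, for some $G$-modules $M,M'$.
\end{proof}

By a \emph{filtered module} we mean a graded $S$-module $\cY$ with compatible $\fB$-action, whose weight $m$ part is filtered by $\fB$-submodules $\cY_{\le w}$. These are indexed by the monomials $w$ of weight $m$, and satisfy $\sigma\cY_{\le w}\subset\cY_{\le\sigma w}$. Let $\cY^\flat$ be the sum of the spaces $\cY_{\le w}C_0^{r_0}C_1^{r_1}$ with $wC_0^{r_0}C_1^{r_1}\in P$. This agrees with the definition of $K^\flat$.

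\begin{lem}\label{lem-gen}
Suppose $\gr\cY$ is generated over $S$ by good submodules $M_w\subset\cY_{\le w}/\cY_{<w}$, where each $w$ occurring has at most one light variable. Then $\cY^\flat$ is good.
\end{lem}
\begin{proof}
Let $\tilde M_w\subset\cY_{\le w}$ be the preimage of $M_w$, and $|w|$ the weight of $w$. Since $w$ has the fewest light variables possible in its weight, $\cY^\flat=\sum_w\tilde M_wP^{(|w|)}$. Order the summands by $|w|$ and then by $w$. Then $\cY_{<w}P^{(|w|)}$ lies in the sum of the earlier summands. So each successive quotient is a quotient of $M_w\otimes P^{(|w|)}$. This is good, because $P^{(|w|)}$ is a quotient of a $G$-module.
\end{proof}

The ideals $J_2,J_3$ are $G$-stable. The space $(J_2')_2$ consists of the minors of the multiplication table of $\sa H_1$ with $H_{n-2}$, so it is $(\bigwedge^2H_{n-2})(-2)$. Also $\langle z_0,\dots,z_{n-i}\rangle=\sa^iH_{n-i}$. Hence for
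\begin{equation}\label{eq-seven}
w=1,\ t,\ \ep,\ \delta,\ \gamma,\ \ep\delta,\ \gamma^2,
\end{equation}
the generators of $w\otimes\fb(w)$ form a $G$-module twisted by $0,-1,-1,0,-1,0,0$ respectively. By Lemma~\ref{lem-gen}, $K^\flat$ is good. This proves that $H^1(\PP^1,\mathcal I)=0$.

We now assume $n\ge4$, and treat each $z$-degree in turn.

\subsection{Degree zero in $z$}

The ideal $\Gamma J_N$ consists of the relations among elements of $N$ which hold for all $\alpha,A,B,\beta$. Let $A_0,A_1$ be the traceless parts of $A,B$, and put $b_{ij}=\tr(A_iA_j)$. Then $\cT=\CC[\tau,t,b_{00},b_{01},b_{11}]$. With $W=\beta\alpha[A,B]$, the $\cT$-module $\bigoplus N_m$ is free on
\[
c=\tr W,\qquad y_i=\tr(WA_i),\qquad v=\tr(W[A,B]).
\]
For general $A,B$ these are linear coordinates of $W$, which is an arbitrary matrix of rank $\le1$. Since $\tr([A,B]^2)=-2\det(b_{ij})$, the equation $\det W=0$ reads
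\[
\Theta=v^2+\det(b_{ij})\,c^2-2(b_{11}y_0^2-2b_{01}y_0y_1+b_{00}y_1^2)=0.
\]
As $\Theta$ is monic in $v$, it generates all relations over $\cT$.

Regard $c,y_0,y_1,v$ as tags of capacities $n-2,n-3,n-3,n-4$. Then $\Gamma J_N$ is generated by the quadrics of Lemma~\ref{lem-block} and the multiples of $\Theta$ in the ring of blocks. Choose a term order preferring smaller $\nu$, and then higher degree in $v$. The leading monomial of $\Theta$ is $v^2$ for odd $n$, and one of the $b_{ij}y_py_q$ for even $n$. It has at most three variables. The reduction in the first paragraph of the proof of Proposition~\ref{prop-deg} now shows that $\Gamma J_N$ is generated in degrees $\le3$.

\subsection{Degree one in $z$}

We show that $\Gamma K_1^\flat$ is generated in $N$-degrees $\le2$. Consider the binary forms
\[
\varphi=\delta\sa^2-d\,\sa\sB+\la(\la+\ep)\sB^2,\qquad
f=\gamma\sa+\la\ep\sB,\qquad f'=(\ep\delta+t\gamma)\sa-\la\gamma\sB.
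\]
Their multiples of degree $n$ are $g_i+f_{i+1}$, $f_i$ and $f_i'$. We have $\partial\varphi=\partial\Delta=\partial f=0$ and $\partial f'=\la f$. Treating the four forms as free generators gives an equivariant surjection
\[
\mathcal F=(S\varphi\otimes H_{n-2})\oplus(S\Delta\otimes H_n)\oplus\big((Sf\oplus Sf')\otimes H_{n-1}\big)\longrightarrow K_1.
\]
Filter $\mathcal F$ by assigning to each generator its leading monomial. Then $\gr\mathcal F\to\gr K_1$ is a surjective monomial map. Its kernel is generated by the syzygies at the least common multiples
\[
\gamma\delta\,\sa^2H_{n-2},\qquad\ep\delta\,\sa^2H_{n-2},\qquad\ep\gamma\delta\,\sa H_{n-1},\qquad\gamma^2\sa H_{n-1},
\]
with twists $0,-1,0,-1$. By Lemma~\ref{lem-gen}, $\Gamma\mathcal F^\flat\to\Gamma K_1^\flat$ is onto. Lemma~\ref{lem-twist} handles the first two summands of $\mathcal F^\flat$, which leaves $\mathcal E=fP^{(2)}\oplus f'P^{(3)}$.

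Write $\Omega_r(M)=\ker(M_{r-1}\otimes N\to M_r)$. It is enough to show that $\Omega_r(\mathcal E)$ is good for $r\ge3$. Its quotient by $f\,\Omega_r(P^{(2)})$ is $\Omega_r(P^{(3)})$. This quotient is good, since $P^{(3)}_{r-1}\otimes N$ is good and surjects onto $P^{(3)}_r$ on sections. So we need only place $f\,\Omega_r(P^{(2)})$ inside a good submodule of $\Omega_r(\mathcal E)$.

The space $\Omega_r(P^{(2)})$ is spanned by the elements
\[
\omega(\sigma)=x\sigma F\otimes\sigma'F'-x\sigma F'\otimes\sigma'F,
\]
where $x\in P^{(2)}_{r-2}$, $F,F'\in N_l$, and $\sigma\in S$, $\sigma'\in\cT$ have weight $n-l$. To see this, pad one block as in Lemma~\ref{lem-twist}. The case $\sigma=\sigma'=1$ lets any unpadded block serve as the last tensor factor. A move on two unpadded blocks has the displayed form. A move involving the padded block leaves a third block untouched, so it can be made within the first tensor factor.

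Writing $\sigma=\sigma_0+\la\sigma_1$ with $\sigma_i\in\cT$, we get $f\omega(\sigma)=f\omega(\sigma_0)+\la f\,\omega(\sigma_1)$. The $\omega(\sigma_0)$ span a quotient $M_0\subset\Omega_r(P^{(2)})$ of a $G$-module, and the $\omega(\sigma_1)$ span such a quotient $M_1\subset\Omega_r(P^{(3)})$. Now $\langle f\rangle\cong\mathcal O(-1)$ and $\langle\la f,f'\rangle\cong H_1(-1)$. So $fM_0+\langle\la f,f'\rangle M_1$ is the required good submodule.

\subsection{Degree two in $z$}

We first show that $\Gamma(Z_1K_1^\flat)=Z_1\Gamma K_1^\flat$. Let $\cY=\ker(Z_1\otimes K_1\to K_2)$. We claim that
\begin{equation}\label{eq-Y}
\gr\cY=\bigoplus_{w\in(\gamma^2,\,\gamma\delta,\,\ep\delta,\,\delta^2)}w\otimes{\textstyle\bigwedge^2}\fb(w)_1 .
\end{equation}
Let $L'$ be spanned by the $\CC[\la,\ep,t]$-multiples of $z_i\otimes f_j-z_j\otimes f_i$ and the $\CC[\la,t]$-multiples of $z_j\otimes g_i-z_i\otimes g_j$. By \eqref{eq-pairs}, it maps isomorphically onto $\la L$. Its leading terms fill the spaces $w\otimes\bigwedge^2\fb(w)_1$ for $w$ outside the ideal in \eqref{eq-Y}.

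For $w$ in that ideal, lift an element of $w\otimes\bigwedge^2\fb(w)_1$ to $Z_1\otimes K_1$. The ideal $\fb(w')$ is generated by variables whenever $w'$ has a heavy variable, so we can subtract lower terms until the image lies in $L$. By \eqref{eq-L} it then lies in $\la L$, and subtracting an element of $L'$ brings us into $\cY$. This last correction is lower than $w$. That is clear if $w$ has at least two heavy variables. Otherwise $\ep\delta\mid w$, and homogeneity in $(\ep,\gamma)$ allows only the tensors made from the $f_i$, which do not involve $\delta$. This proves one inclusion in \eqref{eq-Y}. Equality follows by counting dimensions, since every leading term of $\cY\oplus L'$ lies in some $w\otimes\bigwedge^2\fb(w)_1$.

The four generating pieces in \eqref{eq-Y} have twists $0,0,-1,0$. So $\cY^\flat$ is good by Lemma~\ref{lem-gen}, as required.

It remains to show that $\Gamma D$ is generated in $N$-degree $1$, where $D=K_2^\flat/Z_1K_1^\flat$. Let $\bar D$ and $\bar N$ be the images of $D$ and $N$ under $\la=\gamma=\delta=0$. After this substitution, $\CC[\ep,t]_m\cong H_m$, and $C_1'=C_1-tC_0$ satisfies $\partial C_1'=0$. In the basis $C_0^{r_0}C_1'^{\,r_1}$, with $m=r_0(n-2)+r_1(n-3)$, the description of $L$ gives an exact sequence
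\begin{equation}\label{eq-D}
0\to\bigoplus_{r_0+r_1=r}(J_2)_2\otimes H_{m-1}(r_1-1)\to\bar D_r\to
\bigoplus_{r_0+r_1=r}\big({\textstyle\bigwedge^2}H_{n-2}\big)\big(r(n-2)-2\big)\to0
\end{equation}
for $r\ge1$. The left term consists of the multiples of $\ep$. All the summands are good.

The kernel of $N\to\bar N=H_{n-2}\oplus H_{n-3}(1)$ is $\la N_{n-1}+\gamma N_{n-2}+\delta N_{n-2}$, which is good. So $N$ maps onto $\Gamma\bar N$, and onto the sections of the further quotient $\mathcal O(n-2)^{\oplus2}$ where $\ep=0$. Multiplication of binary forms of nonnegative degrees is surjective, and $n\ge4$. Hence the sections on the left of \eqref{eq-D} are generated by those with $(r_0,r_1)=(0,1)$, and the sections on the right by those with $r=1$. So $\Gamma\bar D$ is generated in degree $1$.

By \eqref{eq-L} and \eqref{eq-pairs}, $D\to\bar D$ is injective on each component whose tags have room for a heavy variable. This finishes the case $n\ge5$. For $n=4$ the kernel in degree $r$ is the part $\la L\,C_1^r$, which is zero for $r=1$. The element $2\la C_1+(\gamma-\la t)C_0\in N$ has charge $0$ and is killed by $\partial$, so it is $G$-invariant. Multiplication by it maps $D_{r-1}$ onto that kernel. The elements it kills are those divisible by $C_0$, and they form a good module by \eqref{eq-D}. So the sections of the kernel lie in $N\cdot\Gamma D_{r-1}$, which finishes the case $n=4$.

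\subsection{Degree at least three in $z$}

For $j\ge3$, let $\cY$ be the kernel of $(Z_1\otimes K_{j-1})\oplus(S\otimes(J_3)_j)\to K_j$. This map is onto on leading terms, so $\gr\cY=\bigoplus w\otimes\cY(w)$, where
\[
\cY(w)=\ker\big((Z_1\otimes\fb(w)_{j-1})\oplus(J_3)_j\to\fb(w)_j\big).
\]
Thus $\gr\cY$ is generated by its pieces at the seven monomials \eqref{eq-seven}. We check that these are good.

For $w=1,\ep,\gamma^2$, the space $\cY(w)$ is a $G$-module, and $w$ has charge $\ge-1$.

Next let $w=\delta,\gamma,\ep\delta$, or let $w=t$ and $j\ge4$. Then $\fb(w)$ has no minimal generators or minimal first syzygies in degree $j$. So $\cY(w)$ is an extension of $(J_3)_j$ by a quotient of $\bigwedge^2Z_1\otimes\fb(w)_{j-2}$. Both become good on tensoring with $w$.

Finally let $w=t$ and $j=3$. By the Eagon--Northcott resolution of $J_2'$ and Laplace expansion, $\cY(t)$ is spanned by the tensors
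\[
z_{i+p}\otimes[i'i'']-z_{i'+p}\otimes[ii'']+z_{i''+p}\otimes[ii'],\qquad p=0,1,2,\quad i<i'<i''\le n-2.
\]
So $t\otimes\cY(t)$ is a quotient of $(H_2\otimes\bigwedge^3H_{n-2})(-1)$, which is good.

By Lemma~\ref{lem-gen}, $\cY^\flat$ is good. As $\Gamma P$ is a quotient of $\Sym N$, it follows that $\Gamma K_j^\flat$ is generated by $\Gamma K^\flat_{j-1}$ and $J_3$. Altogether, $\Gamma K^\flat$ is generated in bidegrees $(1,1)$, $(1,2)$, $(2,1)$ and $(3,0)$. This completes the proof of the Pencil Lemma, and of Theorem~\ref{thm-all}.\qed

\section{Applications and future directions}\label{sec-app}

\subsection{The Hilbert function}

By Propositions~\ref{prop-gb} and~\ref{prop-deg}, the Hilbert function of $X_{2,n}$ in degree $l$ is
\[
\sum\dim\big(Z/\fb(w)\big)_{l-r_0-r_1},
\]
summed over the monomials $wC_0^{r_0}C_1^{r_1}$ of $P$. For $n=4$ its first values are $1,16,115,488,1509$.

\subsection{Matrix product states}

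The Pencil Lemma shows that the ideal of $\OB_n$ is generated in degrees $\le3$ for all $n\ge4$. In particular, the quartics which Critch and Morton \cite{CM} obtain by marginalizing to three sites are never minimal generators for these $n$. The bounds on $\ker\rho_1$ and $\ker\rho_2$ give the same conclusion, for every $k$, for the model in which the row sums of $\pi,T,E$ are unconstrained.

\subsection{Remaining questions}

For $k\ge3$ we have found the generating degree of $I_{k,n}$, but not the number of minimal generators. Counting them would require knowing the cancellations among the three kernels of Section~\ref{sec-all}. Our method also depends on the structure of the commutator ideal of two $2\times2$ matrices, so models with three or more hidden states will need other ideas.

\end{document}
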